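\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amstext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vx}{\vec{x}}
\newcommand{\vw}{\vec{w}}

\begin{document}

\title[Sublogarithmic edge-covers]{Sublogarithmic edge-covers in $d$-interval hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that whenever $d$ unit intervals are cut into $n$ cells each, some edge of a given $d$-interval hypergraph contains a cell of every interval. Aharoni, Holzman and Zerbib proved that $(1+\ln d)n$ edges then cover the vertex set, and left open whether this has the right order for large $d$. We show that it does not: $O(n\ln d/\ln\ln d)$ edges suffice, uniformly in $n$. We also show that the factor multiplying $n$ must grow with $d$, at least like $(\ln d)^{1/3-o(1)}$. Both bounds carry over to a Helly number of Kaiser and Rabinovich, which was known to lie between $3$ and about $\log_2 d$. The upper bound is obtained by randomizing the partition and coupling many random edges cell by cell.
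\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

Let $U^1,\ldots,U^d$ be disjoint copies of $[0,1]$, which we call {\em lines}, and let $V$ be their union. A {\em $d$-interval} is a subset of $V$ that meets every line in a non-empty closed interval. A {\em $d$-interval hypergraph} $H=(V,E)$ has a finite set $E$ of $d$-intervals as its edges. Its {\em edge-covering number} $\rho(H)$ is the least number of edges whose union is $V$.

Points $0\le c_1\le\cdots\le c_{n-1}\le 1$ cut a line into $n$ {\em cells}
\[ [0,c_1),\ (c_1,c_2),\ \ldots,\ (c_{n-1},1], \]
some of which may be empty. Cutting every line in this way gives a {\em $d\times n$-partition} of $V$, and a union of $d$ cells, one from each line, is a {\em $d$-cell}. We say that $H$ has {\em property $(P_n)$} if in every $d\times n$-partition some $d$-cell lies inside an edge of $H$. The following is a covering counterpart of the piercing theorem of Tardos \cite{tardos} and Kaiser \cite{kaiser}:

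\begin{theorem}[Aharoni, Holzman and Zerbib \cite{AHZ}]\label{ahz}
If a $d$-interval hypergraph $H$ has property $(P_n)$, then $\rho(H)\le(1+\ln d)n$.
\end{theorem}

The proof in \cite{AHZ} finds one partition whose cells have a fractional cover of size $n$, and rounds this cover by a theorem of Lov\'asz \cite{lovasz}. For $d=2$ the rounding loses nothing. For $d=3$, the optimal rounding theorem recently proved by Berger and Holzman \cite{BH} gives $\rho(H)\le\frac32 n$. For large $d$, however, Lov\'asz's bound is asymptotically tight (see \cite{BH}), and it was left open in \cite{AHZ} whether Theorem \ref{ahz} is close to best possible as $d\to\infty$. Our main result shows that it is not.

\begin{theorem}\label{main}
Let $d\ge 3$ and $n\ge 1$. If a $d$-interval hypergraph $H$ has property $(P_n)$, then
\[ \rho(H)\le 1000\,n\,\frac{\ln d}{\ln\ln d}. \]
\end{theorem}

The constant has not been optimized, and the gain over Theorem \ref{ahz} is an asymptotic one. In the other direction, the dependence on $d$ cannot be removed:

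\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, for all large $d$, some $d$-interval hypergraph $H$ has property $(P_n)$ for every $n\ge2$ and satisfies
\[ \rho(H)\ge c\Big(\frac{\ln d}{\ln\ln d}\Big)^{1/3}. \]
\end{theorem}

The case $n=2$ is closely related to a Helly-type problem. Let $h(d)$ be the least $h$ with the following property: if every $h$ or fewer members of a finite family of $d$-intervals have a common point, then the family can be pierced by $d$ points, one on each line. Kaiser and Rabinovich \cite{KR} proved that $h(d)\le\lfloor\log_2(d+1)\rfloor+1$. The best lower bound known to us is $h(d)\ge3$ for $d\ge3$; see Mart\'inez-Sandoval and Olvera-Sampieri \cite{MO}. We improve both bounds.

\begin{corollary}\label{helly}
For all large $d$,
\[ c\Big(\frac{\ln d}{\ln\ln d}\Big)^{1/3}\le h(d)\le 2000\,\frac{\ln d}{\ln\ln d}. \]
\end{corollary}

The idea behind Theorem \ref{main} is to use many partitions instead of one. If the cuts are placed at random, the edge supplied by $(P_n)$ has to adapt to them. So even after a sparse sample of this edge has been revealed, many cells still have a fair chance of belonging to it. Random edges with this flexibility can be coordinated so that they cover faster than independent ones.

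In Section \ref{coupling} we show how to do the coordinating, for an arbitrary random set. In Section \ref{tools} we recall some standard tools and describe the random cuts. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{tight} we prove Theorem \ref{lower} and Corollary \ref{helly}, and say what remains open.

\section{Covering with copies of a random set}\label{coupling}

We begin with an inequality. For equal weights $y_j$ it is a special case of the permanent inequality of Carlen, Lieb and Loss \cite{CLL}.

\begin{lemma}\label{hadamard}
Let $y_1,\ldots,y_k\ge0$ have sum $1$, and let $a_j,c_j>0$ for $j\in[k]$. Then
\[ \sum_{j=1}^k y_j\sqrt{a_j}\prod_{l\ne j}\sqrt{c_l}\ \le\ \prod_{j=1}^k\sqrt{y_ja_j+(1-y_j)c_j}. \]
\end{lemma}

\begin{proof}
By homogeneity we may assume that all $c_j=1$. Consider the column vectors $u=(\sqrt{y_j})_j$ and $z=(\sqrt{y_ja_j})_j$. As $u$ is a unit vector, the matrix $I-uu^T+zz^T$ is positive semidefinite. Writing it in an orthonormal basis that contains $u$ shows that its determinant is $\langle u,z\rangle^2=(\sum_jy_j\sqrt{a_j})^2$. By Hadamard's inequality, this is at most the product of the diagonal entries $1-y_j+y_ja_j$.
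\end{proof}

The next proposition couples several copies of a random set, one element at a time. Couplings of this kind were used by Sawin \cite{sawin} for union-closed families. By a {\em possible value} of a random variable we mean one of positive probability.

\begin{proposition}\label{couple}
Let $S$ be a random subset of a finite linearly ordered set $W$. For $v\in W$, define the random variable
\[ p_v=\Pr\big(v\in S\mid S\cap\{u:u<v\}\big). \]
Suppose that $\lambda>0$ and that $\E\, e^{-\lambda p_v}\le\beta$ for every $v\in W$. Then for every $k\ge1$ there are $k$ possible values of $S$ whose union misses at most $|W|e^{\lambda/2}\beta^{k/2}$ elements of $W$.
\end{proposition}

\begin{proof}
We build random sets $S_1,\ldots,S_k$ together, going through $W$ in order. At every stage, the part of $S_j$ built so far will be a possible value of the corresponding part of $S$. On reaching $v$, let $p_v^j$ be the value of $p_v$ determined by $S_j$, and proceed as follows.
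\begin{itemize}
\item[(1)] If $\sum_jp^j_v<1$, or if some $p^j_v=1$, add $v$ to each $S_j$ independently with probability $p^j_v$.
\item[(2)] Otherwise let $y_j=p^j_v/\sum_lp^l_v$, so that $y_j\le p_v^j<1$. Choose an index $J$ with $\Pr(J=j)=y_j$ and add $v$ to $S_J$. Add $v$ to each other $S_j$ independently with probability $(p^j_v-y_j)/(1-y_j)$.
\end{itemize}
In both cases $v$ is added to $S_j$ with probability exactly $p^j_v$. Moreover, $v$ can be missed by all the sets only if $\sum_jp^j_v<1$.

Fix $u\in W$. At a given stage, let $f_j>0$ be the conditional expectation of $e^{-\lambda p_u}$, given that $S$ agrees with $S_j$ on the elements treated so far. Each $f_j$ is a martingale. We claim that $\Phi=\prod_j\sqrt{f_j}$ is a supermartingale.

For a step of type (1), this follows from independence and the concavity of the square root. For a step of type (2), let $a_j$ be the new value of $f_j$ when $J=j$ (put $a_j=1$ if $y_j=0$), and let $c_j$ be the mean of the new value when $J\ne j$. The old value of $f_j$ is then $y_ja_j+(1-y_j)c_j$. Given $J$, the new values are independent. Hence, by concavity, the mean of the new $\Phi$ is at most $\sum_jy_j\sqrt{a_j}\prod_{l\ne j}\sqrt{c_l}$. By Lemma \ref{hadamard} this is at most the old $\Phi$.

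Initially $\Phi\le\beta^{k/2}$. At the end $\Phi=\exp(-\frac\lambda2\sum_jp^j_u)$, which exceeds $e^{-\lambda/2}$ if $u$ is missed. So $u$ is missed with probability at most $e^{\lambda/2}\beta^{k/2}$, and it remains to sum over $u$.
\end{proof}

\section{Tools for randomizing the partition}\label{tools}

Let $\Delta_{M-1}$ be the simplex of probability vectors of length $M$, and let $P_{d,M}=(\Delta_{M-1})^d$. As in \cite{AHZ}, a $d\times M$-partition is identified with the point $\vx\in P_{d,M}$ in which $x^i_j$ is the length of the $j$-th cell of $U^i$. We call this cell $(i,j)$. For a fixed edge $e$ and a fixed pair $(i,j)$, the set of $\vx$ whose cell $(i,j)$ lies in $e$ is closed. Our topological tool is:

\begin{theorem}[Kakutani \cite{kakutani}]\label{kakutani}
Let $Q$ be a non-empty compact convex subset of a Euclidean space. Suppose that $\Gamma$ assigns to each $z\in Q$ a non-empty convex set $\Gamma(z)\subseteq Q$, and that $\Gamma$ has a closed graph. Then $z\in\Gamma(z)$ for some $z\in Q$.
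\end{theorem}

All random variables below have finite range, and mutual information $I(\cdot\,;\cdot)$ is measured with natural logarithms. We use its basic properties (see \cite{CT}), and in particular these two.
\begin{itemize}
\item[(I1)] If $\omega_1,\ldots,\omega_r$ are independent, then $\sum_aI(\omega_a;Y)\le I(\omega_1,\ldots,\omega_r;Y)$.
\item[(I2)] (Pinsker's inequality.) If $\omega'$ is distributed as $\omega$ and is independent of $Y$, then the laws of $(\omega,Y)$ and $(\omega',Y)$ are at total variation distance at most $\sqrt{I(\omega;Y)/2}$.
\end{itemize}

A {\em run} is a non-empty set of consecutive integers in $[M]$. Property $(P_n)$ will be used only in the following form.

\begin{observation}\label{runs}
Let $H$ have property $(P_n)$, where $n\ge2$, and let $\vx\in P_{d,M}$. Suppose that for every $i\in[d]$ we are given at least $n$ disjoint runs. Then we can choose one of them, $R_i$, for every $i$, so that a single edge contains all the cells $(i,j)$ with $j\in R_i$.
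\end{observation}

\begin{proof}
On each line keep $n$ of the runs, and cut at the right end of the last cell of each of the first $n-1$. Every cell of the resulting $d\times n$-partition contains all the cells of one run. Now apply $(P_n)$.
\end{proof}

For the rest of this section fix integers $n\ge2$ and $K\ge4$, and put $b=2^K$. We define numbers $M,g,\alpha$, a random family $\omega$ of disjoint runs in $[M]$, and, for each value of $\omega$, certain subsets of $[M]$ called {\em answers} to $\omega$. There are two cases.

\medskip

{\em Small $n$, namely $n\le Kb$.} Let
\[ g=1,\qquad M=bn,\qquad \alpha=(1-1/b)(1-b^{-1/n}). \]
Let $\omega$ be a uniformly random $n$-subset of $[M]$, whose elements are viewed as runs of length one. An answer is a singleton contained in $\omega$.

\medskip

{\em Large $n$, namely $n>Kb$.} Let
\[ g=\Big\lceil\frac n{Kb}\Big\rceil,\qquad M=2gb^2,\qquad\alpha=\frac1{8b}. \]
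Divide $[M]$ into $2g$ {\em segments} of $b^2$ consecutive integers, and every segment into $b$ {\em blocks} of $b$ consecutive integers. Independently in each segment, assign types to the blocks uniformly at random, so that exactly $b/2^s$ blocks have type $s$ for $s=1,\ldots,K$. (One block is left without a type.) Split each block of type $s$ into $2^s$ runs of equal length, and let $\omega$ be the family of all these runs. Every segment contains $Kb$ runs. An answer is a union of $g$ runs of $\omega$ that lie in distinct segments.

\begin{proposition}\label{test}
In both cases the following hold.
\begin{itemize}
\item[(a)] Let $H$ have property $(P_n)$, let $\vx\in P_{d,M}$, and let $\omega_1,\ldots,\omega_d$ be values of $\omega$. Then there are answers $X_i$ to $\omega_i$, and at most $g$ edges, such that every cell $(i,j)$ with $j\in X_i$ lies in one of these edges.
\item[(b)] Let $(\omega,X,Y)$ be jointly distributed so that $X$ is always an answer to $\omega$ and $I(\omega;Y)\le b^{-5}M$. Then the random set
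\[ B=\{j\in[M]:\Pr(j\in X\mid Y)\ge b^{-5}\} \]
satisfies $\E|B|\ge\alpha M$.
\item[(c)] We have $g\le n$ and $M\le bn$, and the number $\beta=1-(1-2/b)\alpha$ is at most $e^{-Kg/(20n)}$.
\end{itemize}
\end{proposition}

\begin{proof}
In (b), note that $B$ is a function of $Y$, and that conditioning on $Y$ gives
\begin{equation}\label{outside}
\E|X\setminus B|\le b^{-5}M.
\end{equation}

{\em Small $n$.} Part (a) is Observation \ref{runs}. For (b), we have $M\le b^3$. If $\omega$ misses $B$ then $X\not\subseteq B$, so by \eqref{outside} this happens with probability at most $b^{-2}$. By (I2), a copy $\omega'$ independent of $Y$ misses $B$ with probability at most $b^{-2}+b^{-1}/\sqrt2\le1/b$. On the other hand, writing $t_+=\max(t,0)$,
\[ \Pr(\omega'\cap B=\emptyset\mid Y)=\prod_{s=0}^{n-1}\Big(1-\frac{|B|}{M-s}\Big)_+\ge\Big(1-\frac{|B|}{M-n}\Big)_+^n. \]
The right side is convex in $|B|$, so Jensen's inequality gives $\E|B|\ge(M-n)(1-b^{-1/n})=\alpha M$.

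For (c), put $t=b^{-1/(2n)}\ge b^{-1/4}$. Since $b\ge16$, we have $(1-3/b)(1+t)\ge1$. Hence $1-\beta\ge(1-3/b)(1-t^2)\ge1-t$, and $\beta\le t\le e^{-K/(20n)}$.

\medskip

{\em Large $n$.} For (a), apply Observation \ref{runs} $g$ times, each time offering on every line the runs of the segments not yet used on that line. There are always at least $g$ such segments, and they contain at least $gKb\ge n$ runs.

For (b), first consider a fixed set having $m$ elements in a given block. The block has type $s$ with probability $2^{-s}$, and its runs then have length $b2^{-s}$. So the set contains one of the runs of this block with probability at most
\[ \sum_{s:\ b2^{-s}\le m}2^{-s}\le\frac{2m}b. \]
Now let $Z$ be the number of segments in which $B$ contains a run of $\omega$, and let $\omega^{(a)}$ be the part of $\omega$ in the $a$-th segment. Apply (I2) to each $\omega^{(a)}$ and sum the last bound over the blocks. Using (I1) and the Cauchy--Schwarz inequality, we get
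\[ \E Z\le\frac2b\,\E|B|+\sum_{a=1}^{2g}\sqrt{I(\omega^{(a)};Y)/2}\le\frac2b\,\E|B|+g\sqrt{2/b^3}. \]
But $Z\ge g-|X\setminus B|$, so $\E Z\ge g-2g/b^3$ by \eqref{outside}. It follows that $\frac2b\E|B|\ge g/2$, that is, $\E|B|\ge gb/4=\alpha M$.

For (c), we have $g\le2n/(Kb)\le n$. Hence $M\le4bn/K\le bn$, and
\[ 1-\beta\ge\frac7{64b}\ge\frac1{10b}\ge\frac{Kg}{20n}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Proposition \ref{test}(b) says that on a line about which little is known, the average cell has a good chance of being covered. We need this for every non-empty cell on every line. One application of Kakutani's theorem will adjust both the partition and the order in which the lines are treated.

\medskip

{\em Proof of Theorem \ref{main}:} If $n=1$ then $V$ is an edge. If $\ln d<2^{52}$ then $\ln\ln d<37$, and the bound follows from Theorem \ref{ahz}. So assume that $n\ge2$ and $\ln d\ge2^{52}$. Let $K$ be the largest integer such that $b=2^K$ satisfies $b^{13}\le\ln d$. Then $K\ge4$ and $\ln\ln d<13(K+1)\ln2\le12K$. Let $M,g,\alpha,\beta$ be as in Section \ref{tools}, and put $\e=b^{-7}$.

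Let $\omega_1,\ldots,\omega_d$ be independent copies of $\omega$. Independently of them, {\em inspect} each pair in $[d]\times[M]$ independently with probability $\e$. (Revealing a sparse random sample in this way is familiar from correlation rounding \cite{RT}.)

A {\em label} $\ell$ consists of sets $A_1,\ldots,A_d\subseteq[d]$ and of a rule that assigns to each value of $(\omega_1,\ldots,\omega_d)$ a tuple $(X_1,\ldots,X_d)$, where $X_i$ is an answer to $\omega_i$. There are finitely many labels. Given a label and a set $A\subseteq[d]$, let $Y_A$ be the random variable that records which pairs $(l,j)$ with $l\in A$ are inspected and, for each inspected one, whether $j\in X_l$. The inspection is independent of the $\omega_i$, and each inspected pair reveals one bit. Therefore, by (I1),
\begin{equation}\label{leak}
\sum_{i=1}^dI(\omega_i;Y_A)\le I(\omega_1,\ldots,\omega_d;Y_A)\le\e M|A|.
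\end{equation}
Define
\[ G_\ell(i,j)=\E\exp\big(-b^6\Pr(j\in X_i\mid Y_{A_i})\big),\qquad \overline G_\ell(i)=\frac1M\sum_{j=1}^MG_\ell(i,j). \]

For $\vw\in\Delta_{d-1}$ write $\widetilde w_i=w_i+1/d$. We call a label $\ell$ {\em admissible} at $(\vx,\vw)\in P_{d,M}\times\Delta_{d-1}$ if
\begin{itemize}
\item[(i)] for every value of $(\omega_1,\ldots,\omega_d)$ there are at most $g$ edges such that every cell $(i,j)$ of $\vx$ with $j\in X_i$ lies in one of them;
\item[(ii)] $\widetilde w_l\le\widetilde w_i/2$ whenever $l\notin A_i$;
\item[(iii)] $\sum_iw_i\overline G_\ell(i)\le\beta$.
\end{itemize}
Since $H$ has finitely many edges, the points at which a given label is admissible form a closed set.

\begin{claim}\label{admissible}
At every point $(\vx,\vw)$ some label is admissible.
\end{claim}

\begin{proof}
Take the rule from Proposition \ref{test}(a), and let $A_i=\{l:\widetilde w_l>\widetilde w_i/2\}$. Then (i) and (ii) hold. Put $I_i=I(\omega_i;Y_{A_i})$, and for $t>0$ put $L_t=\{l:\widetilde w_l>t/2\}$. If $\widetilde w_i>t$ then $A_i\subseteq L_t$, so $I_i\le I(\omega_i;Y_{L_t})$. By \eqref{leak},
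\[ \sum_iw_iI_i\le\sum_i\widetilde w_iI_i=\int_0^\infty\sum_{i:\ \widetilde w_i>t}I_i\,dt\le\e M\int_0^\infty|L_t|\,dt=4\e M. \]
So the lines with $I_i>b^{-5}M$ have total $\vw$-weight at most $4b^{-2}\le1/b$. On every other line Proposition \ref{test}(b) applies, and gives $1-\overline G_\ell(i)\ge(1-e^{-b})\alpha$. Hence
\[ \sum_iw_i\big(1-\overline G_\ell(i)\big)\ge(1-1/b)(1-e^{-b})\alpha\ge(1-2/b)\alpha=1-\beta, \]
which is (iii).
\end{proof}

For a probability distribution $\mu$ on the labels, let $G_\mu$ and $\overline G_\mu$ be the $\mu$-averages of $G_\ell$ and $\overline G_\ell$. Let $\Gamma(\vx,\vw,\mu)$ be the set of triples $(\vx\,',\vw\,',\mu')$ such that
\begin{itemize}
\item the cell $(i,j)$ of $\vx\,'$ is non-empty only if $j$ minimizes $G_\mu(i,\cdot)$;
\item $w'_i>0$ only if $i$ maximizes $\overline G_\mu$;
\item $\mu'$ is supported on labels admissible at $(\vx,\vw)$.
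\end{itemize}
These sets are convex, they are non-empty by Claim \ref{admissible}, and the graph of $\Gamma$ is closed. By Theorem \ref{kakutani} there is a fixed point $(\vx,\vw,\mu)$. Let $W$ be the set of pairs $(i,j)$ that index non-empty cells of $\vx$. For every $(i,j)\in W$,
\begin{equation}\label{balanced}
G_\mu(i,j)\le\overline G_\mu(i)\le\sum_lw_l\overline G_\mu(l)\le\beta.
\end{equation}

Order $W$ line by line, taking the lines in non-increasing order of $w_i$. Draw a label $\ell$ according to $\mu$, independently of the $\omega_i$ and of the inspection. Let $S$ be the set of inspected pairs $(i,j)\in W$ with $j\in X_i$. By (i), the cells in any possible value of $S$ are covered by at most $g$ edges.

We check the hypothesis of Proposition \ref{couple} with $\lambda=b^{13}$. Let $v=(i,j)\in W$, and let $S_{<v}$ be the part of $S$ that precedes $v$. The inspection of $v$ is independent of $(X_i,S_{<v})$, so
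\[ \lambda p_v=b^6\Pr(j\in X_i\mid S_{<v}). \]
A pair preceding $v$ lies on a line $l$ with $w_l\ge w_i$, and such an $l$ belongs to $A_i$ by (ii). Thus $S_{<v}$ is a function of $(\ell,Y_{A_i})$. By Jensen's inequality and \eqref{balanced},
\[ \E\, e^{-\lambda p_v}\le\E\exp\big(-b^6\Pr(j\in X_i\mid\ell,Y_{A_i})\big)=G_\mu(i,j)\le\beta. \]
As $\beta<1$, this also shows that $\Pr(v\in S)>0$. So every non-empty cell lies in some edge.

Now take $k=\lceil80n\ln d/(Kg)\rceil$. By Propositions \ref{couple} and \ref{test}(c), there are at most $gk$ edges that cover all but at most
\[ dM\,e^{b^{13}/2}\beta^{k/2}\le dbn\,e^{b^{13}/2}\,d^{-2}\le n \]
of the non-empty cells. Here we used $be^{b^{13}/2}\le e^{b^{13}}\le d$. Cover each remaining cell by one more edge. The non-empty cells are dense in $V$ and the edges are closed, so all of $V$ is now covered. Therefore
\[ \rho(H)\le gk+n\le\frac{80n\ln d}K+2n\le1000\,n\,\frac{\ln d}{\ln\ln d}. \]
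\hspace{\stretch{1}}$\square$

\section{How tight is the bound?}\label{tight}

Both lower bounds come from the following construction.

\begin{proposition}\label{construction}
There is an absolute constant $C$ such that, for all $k\ge2$ and $d\ge k^{Ck^3}$, there are finite families $(e_s)$ and $(F_s)$ of $d$-intervals, with a common index set, such that:
\begin{itemize}
\item[(a)] for every $d\times2$-partition, some $e_s$ contains a $d$-cell and all $d$ cut points;
\item[(b)] $e_s\cap F_s=\emptyset$ for every $s$;
\item[(c)] any $k$ of the sets $F_s$ have a common point.
\end{itemize}
\end{proposition}

On every line, $F_s$ will lie on the side of the cut that contains a pseudorandom target point. We choose the digits of the targets so that they are uncorrelated with the cuts of $s$. They may still be correlated with the cuts of another index, and the difficulty is to rule out cycles of such correlations. This resembles the problem of finding digraphs of large girth in which every small set of vertices has a common in-neighbor, solved in \cite{girth} by means of a theorem of Haight \cite{haight}. Here we use a direct construction, together with a small-bias sample space in the sense of Naor and Naor \cite{NN}.

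\begin{proof}
Put
\[ q=4k,\qquad\theta=q^{-k^2-1},\qquad J=2k^3q\,\theta^{-2},\qquad N=(J+1)^k. \]
A {\em tag} is a pair $(h,T)$ with $h\in[k]$, $T\subseteq[N]$ and $|T|\le(J+1)^{h-1}$. Let $\cn$ be the set of tags, so $|\cn|\le k2^N$. We write $\E$ and $\Pr$ for averages over a uniformly random line $i\in[d]$.

\medskip

{\em The table of digits.} Given digits $a_i(\nu)\in\Z_q$ for $i\in[d]$ and $\nu\in\cn$, define for $u\in\Z_q^{\cn}$
\[ \chi_u(i)=\exp\Big(\frac{2\pi\sqrt{-1}}q\sum_\nu u_\nu a_i(\nu)\Big). \]
We fix the digits so that
\begin{equation}\label{bias}
|\E\chi_u|\le\theta^2/2\quad\text{for every $u\ne0$ with support of size at most $2k^2$.}
\end{equation}
This is possible. For independent uniform digits, Hoeffding's inequality shows that a given $u$ fails with probability at most $4e^{-d\theta^4/16}$, and there are at most $(q|\cn|)^{2k^2}$ vectors $u$ to consider. Since $N\le k^{O(k^3)}$, a union bound succeeds for $d\ge k^{Ck^3}$.

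Given $f:[d]\to\{0,1\}$, call $u$ {\em large} for $f$ if its support has size at most $k^2$ and $|\E f\chi_u|\ge\theta$. There are at most $2\theta^{-2}$ large vectors. Indeed, suppose there are $m$ of them, and choose complex numbers $\sigma_u$ of modulus $1$ with $\sigma_u\E f\chi_u\ge\theta$. By Cauchy--Schwarz and \eqref{bias},
\[ m^2\theta^2\le\E\Big|\sum_u\sigma_u\chi_u\Big|^2\le m+m^2\theta^2/2. \]

\medskip

{\em The two families.} Divide every line into $q^k$ closed intervals of equal length, called {\em leaves}. Index them from left to right by the words in $\{0,\ldots,q-1\}^k$, in lexicographic order. An index $s$ is a function that assigns a word $s(i)=(s_1(i),\ldots,s_k(i))$ to every line $i$.

Fix $s$. For $h\in[k]$ and $y\in\Z_q$, let $f_{h,y}$ be the indicator of $\{i:s_h(i)=y\}$. Let $\Lambda(s)$ be the set of tags that occur in the support of a vector that is large for some $f_{h,y}$. Then $|\Lambda(s)|\le kq\cdot2\theta^{-2}\cdot k^2=J$. Since $J(J+1)^{k-1}<N$, we can choose $v(s)\in[N]$ such that
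\begin{equation}\label{fresh}
v(s)\notin T\quad\text{for all }(h,T)\in\Lambda(s).
\end{equation}
Define
\[ T_1(s)=\{v(s)\},\qquad T_{h+1}(s)=\{v(s)\}\cup\bigcup_{T:\ (h,T)\in\Lambda(s)}T\quad(1\le h<k). \]
Then $|T_h(s)|\le(J+1)^{h-1}$, so $\nu_h(s)=(h,T_h(s))$ is a tag. The {\em target} of $s$ on line $i$ is the word
\[ t_s(i)=\big(a_i(\nu_1(s)),\ldots,a_i(\nu_k(s))\big). \]

Consider the leaves of $U^i$ that lie strictly on the same side of $s(i)$ as $t_s(i)$. If $t_s(i)=s(i)$, use any side that contains a leaf. Let $F_s\cap U^i$ be the convex hull of the midpoints of these leaves. Let $e_s\cap U^i$ be the union of all the other leaves, including $s(i)$. Then (b) holds, and (a) follows by letting $s(i)$ be a leaf that contains the cut point of $U^i$.

\medskip

{\em Proof of (c).} Let $s^1,\ldots,s^k$ be indices, not necessarily distinct. Put $D_1=[k]$, and for $h=1,\ldots,k$ let
\[ R_h=\{\nu_h(s^j):j\in D_h\},\qquad D_{h+1}=\{j\in D_h:\Lambda(s^j)\cap R_h\ne\emptyset\}. \]

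We claim that if $j\in D_h$ and $h\le k$, then $T_h(s^j)$ contains at least $h$ elements of the set $\{v(s^1),\ldots,v(s^k)\}$. This is clear for $h=1$. If $j\in D_{h+1}$, then $(h,T_h(s^l))\in\Lambda(s^j)$ for some $l\in D_h$. By \eqref{fresh} and induction, $T_h(s^l)\cup\{v(s^j)\}$ contains at least $h+1$ elements of that set. For $h<k$ this union lies in $T_{h+1}(s^j)$, which proves the claim. For $h=k$ we get a contradiction, so $D_{k+1}=\emptyset$. Thus every $j$ has a last $h=h(j)\le k$ with $j\in D_h$, and for this $h$
\begin{equation}\label{done}
\Lambda(s^j)\cap R_{h(j)}=\emptyset.
\end{equation}

The sets $R_h$ are disjoint. Let $R$ be their union, and let $r=|R|\le k^2$. For a word $x$, let $E_x$ be the set of lines $i$ such that $a_i(\nu)=x_h$ for all $h$ and all $\nu\in R_h$. Expanding each of these $r$ conditions in characters gives
\begin{equation}\label{expand}
1_{E_x}=q^{-r}\sum_{u\in\Z_q^R}\sigma_u(x)\chi_u,\qquad|\sigma_u(x)|=1,\quad\sigma_0(x)=1.
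\end{equation}
By \eqref{bias}, $|\Pr(E_x)-q^{-r}|\le\theta\le q^{-r-1}$. In particular $\Pr(E_x)\ge\frac78q^{-r}$.

Fix $j$, let $h=h(j)$, and let $f_{h,y}$ refer to $s^j$. Define $E'_x$ like $E_x$, but without the conditions on $R_h$. In \eqref{expand}, the terms with $u$ vanishing on $R_h$ add up to $q^{-|R_h|}1_{E'_x}$. By \eqref{done}, no other $u$ is large for $f_{h,x_h}$. Hence
\[ \Pr\big(i\in E_x,\ s^j_h(i)=x_h\big)\le q^{-|R_h|}\,\E\big(f_{h,x_h}1_{E'_x}\big)+\theta. \]
The set $E'_x$ does not depend on $x_h$, and $\sum_yf_{h,y}=1$. Also $\Pr(E'_x)\le q^{|R_h|-r}+\theta$, by the same expansion. So the average of the left side over all words $x$ is at most
\[ \frac1q\,(q^{-r}+\theta)+\theta\le3q^{-r-1}. \]

Summing over $j$ gives at most $3kq^{-r-1}=\frac34q^{-r}$, which is less than $\frac78q^{-r}$. Therefore there are a word $x$ and a line $i\in E_x$ such that $s^j_{h(j)}(i)\ne x_{h(j)}$ for every $j$. Since $j\in D_h$ for all $h\le h(j)$, the target $t_{s^j}(i)$ agrees with $x$ in its first $h(j)$ digits, while $s^j(i)$ does not. So $x$ and $t_{s^j}(i)$ lie strictly on the same side of $s^j(i)$. The midpoint of the leaf $x$ on line $i$ thus belongs to every $F_{s^j}$.
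\end{proof}

{\em Proof of Theorem \ref{lower}:} Let $k$ be the largest integer with $k^{Ck^3}\le d$. For large $d$ we have $k\ge2$ and $k\ge c(\ln d/\ln\ln d)^{1/3}$. Let $H$ have the edges $e_s$ of Proposition \ref{construction}. By (a), $H$ has property $(P_2)$. This implies $(P_n)$ for all $n\ge2$, as one sees by keeping only one cut on each line. By (b) and (c), any $k$ edges miss a common point, so $\rho(H)>k$. \hspace{\stretch{1}}$\square$

\medskip

{\em Proof of Corollary \ref{helly}:} By (a) and (b), the family $(F_s)$ cannot be pierced by one point on each line. So $h(d)>k$ by (c), with $k$ as in the previous proof.

For the upper bound, let $\F$ be a finite family of $d$-intervals that cannot be pierced by one point on each line. By compactness there is $\delta>0$ such that, for every choice of points $c^i\in U^i$, some $F\in\F$ is at distance at least $\delta$ from $c^i$ on every line. For each $F\in\F$, with components $[l_i,r_i]$, form all $d$-intervals whose $i$-th component is $[0,l_i-\delta]$ or $[r_i+\delta,1]$ for every $i$. The resulting hypergraph has property $(P_2)$, and each of its edges is disjoint from a member of $\F$. An edge-cover given by Theorem \ref{main} therefore yields at most $2000\ln d/\ln\ln d$ members of $\F$ with no common point. \hspace{\stretch{1}}$\square$

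\medskip

Two questions remain. First, the proof in \cite{AHZ} also provides a $d\times n$-partition each of whose cells lies in one of the covering edges. Our proof provides only a finer partition, with at most $n(\ln d)^{1/13}$ cells on each line, and we do not know whether $n$ cells can be kept in general. Second, Theorems \ref{main} and \ref{lower} place the best possible factor in Theorem \ref{ahz} between $(\ln d)^{1/3-o(1)}$ and $O(\ln d/\ln\ln d)$. We have not determined its exact order.

\end{document}
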